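\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}
\def\real{{\mathbb R}}
\def\EE{{\mathbb E}}
\begin{document}
\title[Multilinear Fractional Integrals and Stability]
{Multilinear Fractional Integrals and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A quadratic remainder term is obtained for Beckner's conformally invariant multilinear
Hardy-Littlewood-Sobolev inequality, for any number $m$ of functions and the whole range $1<p<m$.
The exponent is optimal, and the best stability constant equals $(p-1)(m-p)/p^2$ up to factors that
depend only on the dimension. For fixed $m$ and $p$ it has a positive lower bound independent of the dimension.
\end{abstract}
\maketitle

The multilinear Hardy-Littlewood-Sobolev inequality
\begin{gather}
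\int_{\real^{mn}} \prod_i f(x_i)\prod_{i<j}|x_i-x_j|^{-\gamma}\,dx\le \mathcal A\,\|f\|_{L^p(\real^n)}^m\ ,\qquad f\ge0
\label{eq:HLS}\\
\noalign{\vskip6pt}
n\ge1\ ,\quad m\ge2\ ,\quad 1<p<m\ ,\quad \gamma=\frac{2n}{(m-1)p'}\ ,\quad \frac1p+\frac1{p'}=1\nonumber
\end{gather}
carries the conformal symmetry of Lieb's bilinear inequality \cite{Lieb} to any number of variables.
Beckner proved that the optimal constant $\mathcal A=\mathcal A(n,m,p)$ is finite and is attained by the conformal factors
$A(a^2+|x-x_0|^2)^{-n/p}$ (see \cite[Theorem~6]{B95} and \cite[Theorem~15]{B13}).
This paper determines how much is lost in \eqref{eq:HLS} when $f$ is not such a factor, and how the loss
depends on $m$ and $p$.

\section{Stability for the multilinear Hardy-Littlewood-Sobolev inequality}

Let $\mathcal M$ be the set of positive conformal factors with unit $L^p$ norm. For non-negative
$f_1,\dots,f_m$ with unit $L^p$ norm, measure the distance to a common extremal by
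$$D^2=\inf_{\varphi\in\mathcal M}\ \frac1m\sum_{i=1}^m\big\|f_i^{p/2}-\varphi^{p/2}\big\|_{L^2(\real^n)}^2\le2\ .$$

\begin{thm}[Multilinear Stability]\label{thm:main}
Let $\kappa(n,m,p)$ be the largest constant such that
\begin{equation}\label{eq:stab}
\int_{\real^{mn}} \prod_i f_i(x_i)\prod_{i<j}|x_i-x_j|^{-\gamma}\,dx\le \mathcal A\,e^{-\kappa D^2}
\end{equation}
for all such functions. There is $c_n>0$, depending only on $n$, such that for all $m\ge2$ and $1<p<m$
\begin{equation}\label{eq:order}
c_n\,\frac{(p-1)(m-p)}{p^2}\le\kappa(n,m,p)\le16\,\frac{(p-1)(m-p)}{p^2}\ .
\end{equation}
No positive $\kappa$ is admissible if $D^2$ is replaced by $D^s$ with $s<2$.
\end{thm}

For fixed $p$ the logarithmic deficit thus grows in proportion to the number of variables. The rates of
degeneration as $p\to1$ and as $p\to m$ are also identified. Since
$\|f-\varphi\|_p^{\max(2,p)}\le9\|f^{p/2}-\varphi^{p/2}\|_2^2$ for functions of unit norm, the $L^p$ distance is controlled as well.

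Earlier work on \eqref{eq:HLS} and its variants treats boundedness (\cite{Christ}, \cite{SWY}, \cite{ZYW}),
extremals (\cite{B95}, \cite{B13}, \cite{Mor}) and the value of $\mathcal A$ (\cite{GM}).
I know of no earlier remainder term for $m\ge3$.
For $m=2$, Carlen \cite{Carlen} derived stability by duality from estimates of Bianchi-Egnell type \cite{BE}.
Chen, Lu and Tang (\cite{CLT1}, \cite{CLT2}), following Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL},
obtained explicit constants and the optimal behavior as $n\to\infty$ with $n-\gamma$ fixed.
These arguments rest on a second order expansion at an extremal, and such an expansion is not uniform in $m$.
Here the lower bound in \eqref{eq:order} comes from moving spheres applied to a penalized extremal problem.

We work on the sphere $S^n$ with normalized surface measure. Functions are non-negative unless stated otherwise,
and through Section~4 the positive constants $c,C$ depend only on $n$. Set
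$$\beta=\frac{\gamma}{2n}=\frac1{(m-1)p'}\ ,\qquad
k(\xi,\eta)=\Big(\frac2{|\xi-\eta|}\Big)^{\gamma}=\Big(\frac2{1-\xi\cdot\eta}\Big)^{n\beta}\ge1\ ,$$
$$I_j(f_1,\dots,f_j)=\int_{(S^n)^j}\prod_i f_i(\xi_i)\prod_{i<l}k(\xi_i,\xi_l)\,d\xi\ ,\qquad
\frac1{p_j}=1-(j-1)\beta\ .$$
Write $I_j(f)=I_j(f,\dots,f)$, $Z_j=I_j(1)$ and $I_0=Z_0=1$. The condition $p<m$ means $m\beta<1$, or
equivalently $\beta<1/p$. Hence $1<p_j<j$ for $2\le j\le m$, and under stereographic projection Beckner's theorem reads
\begin{equation}\label{eq:B}
I_j(f)\le Z_j\|f\|_{p_j}^j\ ,\qquad Z_j<\infty\ ,\qquad 1\le j\le m\ .
\end{equation}
Here $p_m=p$. The exponent $q=p_{m-1}$ satisfies
$$\frac1q=\frac1p+\beta\ ,\qquad \frac p2<q<p\ ,\qquad 2\beta q<1\ ,\qquad 1\le q\le m-1\ .$$

A conformal map $\phi$ with Jacobian $J_\phi$ acts on functions \emph{of weight $s$} by $f\mapsto J_\phi^s\,f\circ\phi$.
The form $I_j$ is invariant for the weight $1/p_j$. The Jacobians are the functions
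$$J_z=a_z^{-n}\ ,\qquad a_z(\xi)=\sqrt{1+|z|^2}+z\cdot\xi\ ,\qquad z\in\real^{n+1}\ ,$$
and $\mathcal M$ corresponds to $\{J_z^{1/p}\}$. Define the conformally invariant norm
$$B(f)=\sup_z\int fJ_z^{1/p'}\le\|f\|_p\ .$$
The supremum is attained, since $J_z^{1/p'}\to0$ weakly in $L^{p'}$ as $|z|\to\infty$.
The next estimate resembles the refined Sobolev inequalities of \cite{GMO}, but it keeps the optimal constant.

\begin{thm}[Refined Multilinear Inequality]\label{thm:refined}
There are $\varepsilon,c_0\in(0,1/2)$, depending only on $n$, such that for $\theta=c_0(m-p)$,
$b=1-\varepsilon/(pp')$ and all $f\in L^p(S^n)$
\begin{equation}\label{eq:refined}
I_m(f)\le Z_m\,\|f\|_p^{m-\theta}\,\max\big\{B(f),\,b\|f\|_p\big\}^{\theta}\ .
\end{equation}
\end{thm}

To pass from $B$ to $D$, observe that $x^sy^{1-s}\le2s\sqrt{xy}+(1-2s)y=sx+(1-s)y-s(\sqrt x-\sqrt y)^2$ for $0\le s\le1/2$.
Since $\min(1/p,1/p')\ge1/(pp')$, it follows that
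\begin{equation}\label{eq:young}
\int fJ_z^{1/p'}\le1-\frac1{pp'}\big\|f^{p/2}-J_z^{1/2}\big\|_2^2\qquad\text{if }\|f\|_p=1\ .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $f=\frac1m\sum f_i$. Then $\|f\|_p\le1$, and $B(f)\le1-D^2/(pp')$ by \eqref{eq:young}. Also $b\le1-\varepsilon D^2/(2pp')$.
By Lemma~\ref{lem:gauss} below and \eqref{eq:refined},
$$I_m(f_1,\dots,f_m)\le I_m(f)\le Z_m\exp\Big[-\frac{c_0\varepsilon}2\,\frac{m-p}{pp'}\,D^2\Big]\ ,$$
and $1/(pp')=(p-1)/p^2$.
\end{proof}

Two elementary facts will be used repeatedly. For $\|f\|_p=1$ define $\delta=\delta(f)\ge0$ by $\delta^2=pp'(1-\int f)$.
By \eqref{eq:young}, Cauchy-Schwarz and Bernoulli's inequality,
\begin{equation}\label{eq:delta}
\int(f^p-1)_+=\frac12\|f^p-1\|_1\le\|f^{p/2}-1\|_2\le\delta\ ,\qquad\Big(\int f\Big)^p\ge1-\delta^2\ .
\end{equation}
Expansion at $z=0$ and weak convergence as $|z|\to\infty$ give
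\begin{equation}\label{eq:Jz}
2-2\int J_z^{1/2}=\|J_z^{1/2}-1\|_2^2\ge c\min(1,|z|^2)\ .
\end{equation}

\section{Gaussian representation and removal of one variable}

The integrals $I_j$ are moments of Kahane's Gaussian multiplicative chaos \cite{Kahane}, and this provides convexity.
For $u$ of either sign let $T_l(u)=Z_m^{-1}I_m(u,\dots,u,1,\dots,1)$, with $u$ in $l$ slots.

\begin{lem}\label{lem:gauss}
For $1\le j\le m$
\begin{equation}\label{eq:convex}
I_j(f_1,\dots,f_j)\le I_j\Big(\frac1j\sum f_i\Big)\ ,\qquad I_j(f)\ge Z_j\Big(\int f\Big)^j\ .
\end{equation}
The quadratic form $T_2$ is non-negative. For $2\le l\le m$ there is $s_l\in[1,p]$, with $s_l<l$ and independent of $n$,
such that $|T_l(u)|\le\|u\|_{s_l}^l$.
\end{lem}

\begin{proof}
For $1<a\le2$ let $k_a=[2/(a-\xi\cdot\eta)]^{n\beta}$, which increases to $k$ as $a\downarrow1$. The smooth kernel
$\log k_a$ is a power series in $\xi\cdot\eta$ with non-negative coefficients. So it is the covariance of a continuous
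centered Gaussian field $X$. If $M(f)=\int f\exp(X-\frac12\EE X^2)$, then $\EE\prod M(f_i)$ is $I_j(f_1,\dots,f_j)$ with $k_a$ in place of $k$.
The first inequality is now the arithmetic-geometric mean inequality. The second follows from Jensen's inequality on averaging $f$ over
rotations, which do not change $\EE M(f)^j$. Positivity of $T_2$ follows from $\EE M(u)^2M(1)^{m-2}\ge0$.
In each case let $a\downarrow1$.

For the last claim take $u\ge0$, $\vartheta=\frac{m(l-1)}{l(m-1)}$ and $1/s=1-\vartheta+\vartheta/p$.
Then $l(1-\vartheta)+l\vartheta/m=1$, so $l/s>1$. H\"older's inequality gives
$M(u)\le M(u^s)^{1-\vartheta}M(u^{s/p})^\vartheta$, and then
$$\EE M(u)^lM(1)^{m-l}\le\big[\EE M(u^s)M(1)^{m-1}\big]^{l(1-\vartheta)}\big[\EE M(u^{s/p})^m\big]^{l\vartheta/m}\ .$$
By rotation invariance and \eqref{eq:B}, each bracket is at most $Z_m\int u^s$ or $Z_m(\int u^s)^{m/p}$ respectively.
The product is at most $Z_m\|u\|_s^l$.
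\end{proof}

In particular $I_j(f_1,\dots,f_j)\le Z_j\prod\|f_i\|_{p_j}$, so $I_j$ is continuous on $L^{p_j}$. The kernel of $T_2$ is the probability density
$$K(\xi,\eta)=Z_m^{-1}\,k(\xi,\eta)\,I_{m-2}\big(k(\xi,\cdot)k(\eta,\cdot)\big)\ .$$

\begin{lem}\label{lem:two}
With an absolute constant $C_0$,
\begin{equation}\label{eq:two}
\iint K\,\xi\cdot\eta=\frac{p-1}{m-1}\ ,\qquad
K(\xi,\eta)\le C_0^n\,\frac{Z_{m-2}}{Z_m}\Big(\frac2{|\xi-\eta|}\Big)^{nm\beta}\ .
\end{equation}
Consequently $Z_m\le C\frac m{m-p}Z_{m-1}$.
\end{lem}

\begin{proof}
Write $J_z^{1/p}=1+u$, so that $u=-\frac np\,z\cdot\xi+O(|z|^2)$. From $\int(1+u)^p=1$ and $I_m(1+u)=Z_m$,
$$\int u=-\frac{p-1}2\int u^2+O(|z|^3)\ ,\qquad m\int u+\binom m2T_2(u)=O(|z|^3)\ .$$
Thus $(m-1)T_2(z\cdot\xi)=(p-1)\int(z\cdot\xi)^2$. Summing over a basis gives the identity.

The bound on $K$ is immediate for $m=2$. For $m\ge3$ we have $1/p_{m-2}=1/p+2\beta>3\beta$, so \eqref{eq:B} gives
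$$I_{m-2}\big(k(\xi,\cdot)k(\eta,\cdot)\big)\le Z_{m-2}
\bigg[\int\Big(\frac4{|\xi-\zeta|\,|\eta-\zeta|}\Big)^{2n/3}d\zeta\bigg]^{3\beta(m-2)}\ .$$
A cap of chordal radius $s$ has measure at most $(C_1s)^n$ with $C_1$ absolute. Where $|\xi-\zeta|\le|\eta-\zeta|$ we have
$|\eta-\zeta|\ge|\xi-\eta|/2$. By symmetry and a dyadic decomposition in $|\xi-\zeta|$, the integral is at most
$C_2^n(2/|\xi-\eta|)^{n/3}$ with $C_2$ absolute. This proves the bound. Finally $m\beta<1$ and $k\ge1$ give
$$\frac{m-p}{m-1}=\frac12\iint K|\xi-\eta|^2\le C\,\frac{Z_{m-2}}{Z_m}\iint|\xi-\eta|^{2-n}\le C\,\frac{Z_{m-1}}{Z_m}\ .\qedhere$$
\end{proof}

The next lemma produces the factor $m-p$ in \eqref{eq:order}. Its last step is the exponential integrability argument of Brezis and Merle \cite{BM}.

\begin{lem}\label{lem:remove}
If $\|f\|_p=1$ and $\delta(f)\le e^{-24}/2$, then $I_{m-1}(f)\ge c\,\frac{m-p}m\,I_m(f)$.
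\end{lem}

\begin{proof}
Fix $r_0$ so that caps of radius $2r_0$ have measure at most $e^{-24}/2$. Choose $N$ such caps $\Omega$ so that every cap of
radius $r_0$ lies in one of them, and choose $A\ge2$ with $N2^{-A}\le1/2$. These choices depend only on $n$.
By \eqref{eq:delta}, $(\int f)^p\ge1/2$ and $\int_\Omega f^p\le e^{-24}$.

If $m\le Ap$, then $I_{m-1}(f)\ge2^{-A}Z_{m-1}$ by \eqref{eq:convex}, while $I_m(f)\le Z_m$. Now apply Lemma~\ref{lem:two}.

Let $m>Ap$. Let $\mu$ be the probability measure on $(S^n)^m$ proportional to the integrand of $I_m(f)$, and let $N_\Omega$ count the
points $\xi_i\in\Omega$. By \eqref{eq:B} and \eqref{eq:convex},
$$\int e^{24N_\Omega/p}\,d\mu=\frac{I_m(fe^{24\chi_\Omega/p})}{I_m(f)}\le4^{m/p}\ ,\qquad
\mu\Big(N_\Omega\ge\frac m8\Big)\le(4e^{-3})^{m/p}\le2^{-A}\ .$$
Hence, with probability at least $1/2$, no cap of radius $r_0$ contains more than $(m-1)/4$ of the points $\xi_2,\dots,\xi_m$.
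For such a configuration
$$\int f(\xi)\prod_{i\ge2}k(\xi,\xi_i)\,d\xi\le\bigg[\int\prod_{i\ge2}\Big(\frac2{|\xi-\xi_i|}\Big)^{2n/(m-1)}d\xi\bigg]^{1/p'}\le C\ .$$
To see this, cover the sphere by caps of radius $r_0/2$. On one of them, the points outside the concentric cap of radius $r_0$ contribute
at most $(4/r_0)^{2n}$. The product over the remaining points, if any, is at most the average of their $(2/|\xi-\xi_i|)^{n/2}$, which has bounded integral.
Integrating out $\xi_1$ on this event gives $\frac12I_m(f)\le CI_{m-1}(f)$.
\end{proof}

\section{Conformal reflection and polarization}

For $\omega\in S^n$ and $t\ge0$ put
$$h(\xi)=\sinh t+\cosh t\ \omega\cdot\xi\ ,\qquad H=H_{\omega,t}=\{h>0\}\ .$$
The conformal reflection in $\partial H$ and its Jacobian are
$$\sigma\xi=\frac{\xi-2h(\xi)\cosh t\ \omega}{1+2h(\xi)\sinh t}\ ,\qquad
J_\sigma=(1+2h\sinh t)^{-n}=J_{\omega\sinh2t}\ .$$
For a function of weight $s$ write $f^\sigma=J_\sigma^s\,f\circ\sigma$. The functions $f,g,v$ have weight $1/p$, potentials $U$ have weight $1/p'$,
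and $w,\tilde w,k(\xi,\cdot)$ have weight $\beta$. Direct computation gives
\begin{gather}
k(\xi,\cdot)^\sigma(\eta)=\Big(\frac2{1-\xi\cdot\eta+2h(\xi)h(\eta)}\Big)^{n\beta}\ ,\label{eq:ksigma}\\
\noalign{\vskip6pt}
(J_z^s)^\sigma=(a_z+2h_zh)^{-ns}\ ,\qquad h_z=\sqrt{1+|z|^2}\,\sinh t-\cosh t\ \omega\cdot z\ .\label{eq:Jsigma}
\end{gather}
Call $f$ \emph{polarized} for $H$ if $f\ge f^\sigma$ on $H$. The polarization $f^H$ equals $\max(f,f^\sigma)$ on $H$ and
$\min(f,f^\sigma)$ on $H^c$. It has the same $L^p$ norm as $f$.

Polarization goes back to \cite{BT} in this setting, and its effect on multiple integrals is known (\cite{BS}, \cite{Mor}).
The next two lemmas are versions of Griffiths' first inequality \cite{Gri} and of the Fortuin-Kasteleyn expansion \cite{FK}.

\begin{lem}\label{lem:polar}
Let $f\in L^p$, $v=f^H-f$, $g=\frac12(f+f^H)$ and $U(\xi)=I_{m-1}(g\,k(\xi,\cdot))$. Then $g$ is polarized for $H$, and
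\begin{equation}\label{eq:gain}
I_m(f^H)-I_m(f)\ge m\int_Hv\,(U-U^\sigma)\ge0\ .
\end{equation}
The right-hand integral is positive unless $f^H=f$ or $f^H=f^\sigma$.
\end{lem}

\begin{proof}
By conformal invariance take $t=0$. Write $k=k_++k_-$ with $k_\pm=\frac12[k(\xi,\eta)\pm k(\xi,\sigma\eta)]$.
Then $k_+$ is even and $k_-$ is odd in each variable under $\sigma$, and both are positive on $H\times H$.
Suppose each argument of $I_m$ is even or odd, and is non-negative on $H$. After expanding the kernel, each term either vanishes by parity or
is $2^m$ times an integral over $H^m$ of a non-negative function.

The function $v$ is odd and equals $(f^\sigma-f)_+$ on $H$. The even part of $g$ is $\frac12(f+f^\sigma)$, and its odd part equals
$\frac12(f-f^\sigma)_+$ on $H$. So all terms in the expansion of $I_m(g+v/2)-I_m(g-v/2)$ are non-negative.
Those linear in $v$ add up to $m\int vU=m\int_Hv(U-U^\sigma)$. If $f-f^\sigma$ takes both signs on $H$, one of these terms is positive:
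put $v$ in the first slot, the odd part of $g$ in the second, $k_-$ between these two, and even factors elsewhere.
\end{proof}

\begin{lem}\label{lem:cluster}
Let $g$ be polarized for $H$. There are functions $W_S\ge0$ on $(S^n)^{m-1}$, indexed by $S\subset\{1,\dots,m-1\}$ and
vanishing unless $\eta_i\in H$ for all $i\in S$, with the following property. For every $w>0$ with $w^\sigma\le w$ on $H$ and $I_{m-1}(gw)<\infty$,
\begin{equation}\label{eq:cluster}
O(w):=I_{m-1}(gw)-I_{m-1}(gw^\sigma)=\sum_S\int W_S\prod_iw(\eta_i)\bigg[1-\prod_{i\in S}\frac{w^\sigma}w(\eta_i)\bigg]d\eta\ .
\end{equation}
For $t=0$ the same holds with any number of variables in place of $m-1$.
\end{lem}

\begin{proof}
Since $gw$ has weight $1/q$, the statement is conformally covariant, and we may take $t=0$. Write $g=g_0+g_1$ and $k=k_0+k_1$, where
$g_0=\min(g,g\circ\sigma)$ and $k_0=\min[k(\xi,\eta),k(\xi,\sigma\eta)]$. Both $g_0$ and $k_0$ are even in each variable. The function $g_1\ge0$
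vanishes off $H$. The function $k_1\ge0$ vanishes for points on opposite sides of $\partial H$ and is unchanged when both points are reflected.

Expand $\prod g(\eta_i)\prod k(\eta_i,\eta_l)$. A term corresponds to a graph whose edges are the factors $k_1$ and whose marked vertices are
the factors $g_1$. Let $W_S$ collect the terms for which $S$ is the union of the components that contain a marked vertex.
Then $W_S$ has the stated support, and it is unchanged when all $\eta_i$ with $i\notin S$ are reflected together. This change of variables gives
$$I_{m-1}(gw^\sigma)=\sum_S\int W_S\prod_{i\in S}w^\sigma(\eta_i)\prod_{i\notin S}w(\eta_i)\,d\eta\ .\qedhere$$
\end{proof}

These formulas lead to a lower bound of Hopf type that is uniform in $m$ and $p$.

\begin{lem}\label{lem:hopf}
There are $t_2\ge1$ and $\delta_2>0$, depending only on $n$, with the following property. Let $0\ne g\in L^p$ be polarized for $H=H_{\omega,t}$ with $t>0$,
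and let $U(\xi)=I_{m-1}(g\,k(\xi,\cdot))$. Suppose that either
\begin{itemize}
\item[(i)] $t\le t_2+1$ and $\int g^qJ_\sigma^{1/2}\le e^{-at^2}(\int g)^q$, where $0<a\le1$; or
\item[(ii)] $t\ge t_2$, $\int(g^p-1)_+\le\delta_2$ and $(\int g)^p\ge1-\delta_2$.
\end{itemize}
Then, with $c$ depending only on $n$ and in case {\rm(i)} on $a$,
\begin{equation}\label{eq:hopf}
U-U^\sigma\ge c\,I_{m-1}(g)\big(1-J_\sigma^{1/p'}\big)\qquad\text{a.e.\ on }H\ .
\end{equation}
\end{lem}

\begin{proof}
By duality $U\in L^{p'}$. Fix $\xi\in H$ with $U(\xi)<\infty$ and let $w=k(\xi,\cdot)\ge1$. By \eqref{eq:ksigma}, whose right side is symmetric in $\xi$ and $\eta$,
we have $(U-U^\sigma)(\xi)=O(w)$ and
\begin{equation}\label{eq:w}
w^\sigma/w\le(1+h(\xi)h)^{-n\beta}\le w^\sigma\qquad\text{on }H\ .
\end{equation}
We compare $w$ with a bounded function $\tilde w\ge1$. For $r\ge1$, H\"older's inequality gives
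$$I_{m-1}(g\tilde w^\sigma)\le I_{m-1}(g\tilde w)^{1-1/r}\,I_{m-1}\big(g\,\tilde w^{1-r}(\tilde w^\sigma)^r\big)^{1/r}\ .$$
Use \eqref{eq:B} for the last factor, and $I_{m-1}(g\tilde w)\ge I_{m-1}(g)\ge Z_{m-1}(\int g)^{m-1}$. If $R\le1$, this yields
\begin{equation}\label{eq:boost}
O(\tilde w)\ge I_{m-1}(g)\Big[1-R^{\frac{m-1}{qr}}\Big]\ ,\qquad
R=\frac{\int\big[g\,\tilde w^{1-r}(\tilde w^\sigma)^r\big]^q}{(\int g)^q}\ .
\end{equation}

\emph{Case} (ii). Let $s=h(\xi)/2$ and $\lambda=(1+sh)^{-n\beta}$ on $H$. Define $\tilde w$ on $S^n$ by requiring $\tilde w=1$ and
$\tilde w^\sigma=\lambda$ on $H$. Since $s\le e^t/2\le2\sinh t$, we have $\lambda\ge J_\sigma^\beta$ on $H$, and therefore $\tilde w\ge1$ everywhere.
By \eqref{eq:w}, $w\ge2^{-n\beta}\tilde w$ everywhere and $w^\sigma/w\le\lambda$ on $H$. So \eqref{eq:cluster} gives $O(w)\ge2^{-n}O(\tilde w)$.

Put $L=nq\beta\log(1+se^t)$ and $r=\max(1,1/L)$. Since $h\le e^t$, concavity of the logarithm gives, on $H$,
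$$\lambda^{(1-r)q}\le e^{(r-1)L}\le e\ ,\qquad\lambda^{rq}\le\exp(-he^{-t})\ .$$
On the hemisphere $\omega\cdot\eta\ge0$ we have $he^{-t}\ge0.4$, so $\int_H\lambda^{rq}\le0.85$.
Also $\int_H(g^\sigma)^p=\int_{H^c}g^p\le|H^c|+\delta_2$, and $q/p>1/2$. For $t_2$ large and $\delta_2$ small, therefore,
$$R=\frac{\int_H\big[g^q\lambda^{rq}+(g^\sigma)^q\lambda^{(1-r)q}\big]}{(\int g)^q}
\le\frac{0.85+\delta_2+e\,(|H^c|+\delta_2)^{1/2}}{1-\delta_2}\le0.9\ .$$
This fixes $t_2$ and $\delta_2$. Let $y=\min\{1,\frac n{p'}\log(1+se^t)\}$. Then $(m-1)/(qr)\ge y$, and \eqref{eq:boost} gives
$O(\tilde w)\ge c\,y\,I_{m-1}(g)$. Since $2h(\xi)\sinh t\le2se^t$, we have $1-J_\sigma(\xi)^{1/p'}\le2y$, and \eqref{eq:hopf} follows.

\emph{Case} (i). Take $\tilde w=1$, so that $\tilde w^\sigma=J_\sigma^\beta$, and $r=1/(2\beta q)$.
Then $R\le e^{-at^2}$ and $(m-1)/(qr)=2/p'$, so $O(1)\ge c\,I_{m-1}(g)\,t^2/p'$.
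In \eqref{eq:cluster} put $x=\beta\sum_{i\in S}h(\eta_i)$. Both $x$ and $h$ are at most $e^{t_2+1}$ where $W_S\ne0$. By \eqref{eq:w} the bracket for $w$ is at least $c\,h(\xi)x$,
while the bracket for $\tilde w=1$ is at most $2nx\sinh t$. Hence
$$O(w)\ge c\,\frac{h(\xi)}t\,O(1)\ge c\,I_{m-1}(g)\,\frac{h(\xi)\,t}{p'}\ .$$
Since $1-J_\sigma^{1/p'}\le2nh\sinh t/p'$, this proves \eqref{eq:hopf}.
\end{proof}

\section{Penalized extremals and moving spheres}

The argument below combines penalization, in the spirit of \cite{CL}, with the method of moving spheres (\cite{LZ}; see also \cite{FL}).
Rearrangement is used in \cite{DEFFL} to pass from local to global stability, and Lemma~\ref{lem:max} plays that role here.

Let $\|f\|_p=1$. Define $\tau=\tau(f)\in[0,\infty]$ as the infimum of those $t_0>0$ such that $f$ is polarized for every $H_{\omega,t}$ with $t\ge t_0$.
The reflection $f^\sigma$ and the polarization $f^H$ depend continuously on $(\omega,t)$ in $L^p$.
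So if $\tau<\infty$, then $f$ is polarized for every $H_{\omega,\tau}$. If $\tau=0$, then $f$ is invariant under all orthogonal reflections, and $f=1$.

If $\tau>0$, choose caps $H_l=H_{\omega_l,t_l}$ for which $f$ is not polarized, with $0<t_l\to\tau$ and $\omega_l$ convergent. Write $\sigma_l$ for the reflections,
$F_l=f^{H_l}$ and $v_l=F_l-f$. Then
\begin{equation}\label{eq:seq}
F_l\to f\ \text{ in }L^p\ ,\qquad G_l:=\int v_l=\int_{H_l}v_l\big(1-J_{\sigma_l}^{1/p'}\big)>0\ ,\qquad G_l\to0\ .
\end{equation}
For $\tau<\infty$ the convergence follows from continuity. For $\tau=\infty$ it follows from $\|v_l\|_p^p\le2\int_{H_l^c}f^p$.

Fix $0<b<1$, $0<\theta\le m-1$ and $0<\alpha\le1$. For bounded $f\ne0$ set
$$N(f)=\inf_z\|fJ_z^{-1/p}\|_\infty\ge\|f\|_p\ ,\qquad
Q(f)=\frac{I_m(f)}{\|f\|_p^{m-\theta-\alpha}\max\{B(f),b\|f\|_p\}^\theta N(f)^\alpha}\ .$$
The quotient $Q$ is conformally invariant and homogeneous of degree zero. Polarization preserves order, and by \eqref{eq:Jsigma} it maps
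$\{J_z^{1/p}\}$ into itself. Hence $N(f^H)\le N(f)$.

\begin{lem}\label{lem:max}
The supremum of $Q$ is attained, and every maximizer satisfies $B(f)\ge b\|f\|_p$.
\end{lem}

\begin{proof}
Normalize a maximizing sequence so that $f_j\le1$ and $N(f_j)\to1$. We have $Q(1)=Z_m$ and
$Q(f)\le Z_mb^{-\theta}(\|f\|_p/N(f))^\alpha$. So $\int f_j\ge\int f_j^p$ stays away from zero, and a subsequence has a weak$^*$ limit $f\ne0$ with $f\le1$.
The kernel is integrable, so $I_m(f_j)\to I_m(f)$. The norms $\|\cdot\|_p$ and $B$ are lower semicontinuous, and $N(f)\le1$. Thus $f$ is a maximizer.

Normalize any maximizer so that $\|f\|_p=1$ and $\int f=B(f)$. Suppose that $B(f)<b$. Then $f\ne1$, so $\tau>0$. For large $l$ we have $B(F_l)<b$, and
maximality forces $I_m(F_l)\le I_m(f)$. By Lemma~\ref{lem:polar}, $F_l=f^{\sigma_l}$. But then $B(f)=B(F_l)\ge\int f+G_l>B(f)$, which is impossible.
\end{proof}

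\begin{lem}\label{lem:small}
There are $\varepsilon_1,a\in(0,1)$, depending only on $n$, with the following property. Suppose that $\|f\|_p=1$, $\int f=B(f)$, $\delta(f)^2\le\varepsilon_1$ and $0<\tau\le t_2$.
Then $\delta(f)\le C\tau$, and for the reflection in any $\partial H_{\omega,\tau}$
\begin{equation}\label{eq:small}
\int f^qJ_\sigma^{1/2}<e^{-a\tau^2}\Big(\int f\Big)^q\ .
\end{equation}
\end{lem}

\begin{proof}
First we show that $\phi=\log f^p$ is Lipschitz, with
\begin{equation}\label{eq:lip}
|\nabla\phi|\le n\sinh\tau\ .
\end{equation}
The density $\rho=f^p$ satisfies $\rho\ge J_\sigma\,\rho\circ\sigma$ on $H_{\omega,\tau}$ for every $\omega$. This condition is linear and
rotation invariant, so it is preserved when $\rho$ is mollified by averaging over rotations. For smooth $\rho$, differentiate at
$\xi\in\partial H$ along the inner unit normal $\nu=\nabla h$. This gives $\partial_\nu\rho\ge-n\rho\sinh\tau$. Every unit tangent vector $\nu$ at $\xi$ arises in this way, from
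$\omega=(\nu-\xi\sinh\tau)/\cosh\tau$. Thus $|\nabla\rho|\le n\rho\sinh\tau$, so $\rho>0$, and \eqref{eq:lip} follows on removing the mollification.

Since $\int e^\phi=1$, we get $|\phi|\le C\tau$. By Taylor's formula,
$$\delta^2=pp'\int\Big(\frac{e^\phi}p+\frac1{p'}-e^{\phi/p}\Big)\le C\tau^2\ .$$
In what follows the implied constants depend only on $n$. The point $z=0$ maximizes $\int fJ_z^{1/p'}$, so $\int e^{\phi/p}\xi=0$.
As $p(e^{\phi/p}-1)=\phi+O(\tau^2)$, the function $\psi=\phi-\int\phi$ satisfies $\int\psi\,\xi=O(\tau^2)$.
The Laplacian has eigenvalue $2(n+1)$ on harmonics of degree two, so \eqref{eq:lip} gives
$$\int\psi^2\le\frac{n^2\tau^2}{2(n+1)}+O(\tau^4)\ .$$
Moreover $J_\sigma^{1/2}=1-n\tau\,\omega\cdot\xi+O(\tau^2)$. By the identity in \eqref{eq:Jz},
$\int J_\sigma^{1/2}=1-\frac{n^2\tau^2}{2(n+1)}+O(\tau^3)$. Jensen's inequality and $q<p$ now give
$$\frac{\int f^qJ_\sigma^{1/2}}{(\int f)^q}\le\int e^{q\psi/p}J_\sigma^{1/2}
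\le\int J_\sigma^{1/2}+\frac12\int\psi^2+O(\tau^3)\le1-\frac{n^2\tau^2}{4(n+1)}+O(\tau^3)\ .$$
This proves \eqref{eq:small} for $\tau\le t_1$, where $0<t_1\le1$ depends only on $n$. For $t_1\le\tau\le t_2$, use \eqref{eq:delta} and \eqref{eq:Jz} to get
$$\int f^qJ_\sigma^{1/2}\le1-c\,t_1^2+e^{nt_2}\delta\ ,\qquad\Big(\int f\Big)^q\ge1-\delta^2\ .$$
So \eqref{eq:small} holds in this range too if $\varepsilon_1$ and $a$ are small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Choose $\varepsilon\le\varepsilon_1$ so that $\sqrt\varepsilon<\min(\delta_2,e^{-24}/2)$ and so that, by \eqref{eq:Jz},
$\|J_z^{1/2}-1\|_2\le2\sqrt\varepsilon$ forces $|z|\le1$. Let $b=1-\varepsilon/(pp')$ and $\theta=c_0(m-p)$, with $c_0$ to be chosen.
Let $f$ maximize $Q$, normalized so that $\|f\|_p=1$ and $\int f=B(f)$. By Lemma~\ref{lem:max}, $\delta=\delta(f)\le\sqrt\varepsilon$.
Suppose that $\tau>0$, and take $F_l,v_l,G_l$ as in \eqref{eq:seq}.

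\emph{The gain in $I_m$.} The functions $g_l=\frac12(f+F_l)$ are polarized for $H_l$ and converge to $f$ in $L^p$.
For large $l$ they satisfy a hypothesis of Lemma~\ref{lem:hopf}. It is (ii), by \eqref{eq:delta}, if $\tau>t_2$. It is (i), by \eqref{eq:small}, if $\tau\le t_2$.
By \eqref{eq:gain} and \eqref{eq:hopf},
$$I_m(F_l)-I_m(f)\ge c\,m\,I_{m-1}(g_l)\,G_l\ .$$
Since $I_{m-1}(g_l)\to I_{m-1}(f)$, Lemma~\ref{lem:remove} shows that for large $l$
\begin{equation}\label{eq:up}
I_m(F_l)\ge\big[1+c_1(m-p)G_l\big]I_m(f)\ ,\qquad c_1=c_1(n)>0\ .
\end{equation}

\emph{The gain in $B$.} Let $B(F_l)$ be attained at $z=z_l$. Then $\int F_lJ_z^{1/p'}\ge\int F_l\ge\int f$.
By \eqref{eq:young}, $F_l^{p/2}$ lies within $L^2$ distance $\delta$ of both $1$ and $J_z^{1/2}$. Hence $|z|\le\min(1,C\delta)$.
By Lemma~\ref{lem:small} when $\tau\le t_2$, and trivially otherwise, $|z|\le C\tanh t_l$ for large $l$.
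So in \eqref{eq:Jsigma} we have $h_z\le C\sinh t_l$ and $1/3\le a_z\le3$. The function $x\mapsto1-(1+x)^{-n/p'}$ is concave and increasing, and therefore
$$J_z^{1/p'}-(J_z^{1/p'})^{\sigma_l}\le C\big(1-J_{\sigma_l}^{1/p'}\big)\qquad\text{on }H_l\ .$$
Since $v_l^{\sigma_l}=-v_l$ and $B(f)\ge1/2$,
\begin{equation}\label{eq:down}
B(F_l)\le B(f)+\int_{H_l}v_l\big[J_z^{1/p'}-(J_z^{1/p'})^{\sigma_l}\big]\le(1+C_3G_l)B(f)\ ,\qquad C_3=C_3(n)\ .
\end{equation}

Fix $c_0<\min(1/2,c_1/C_3)$. As $G_l\to0$, the estimates \eqref{eq:up} and \eqref{eq:down} give $Q(F_l)>Q(f)$ for large $l$, a contradiction.
Thus $\tau=0$, $f=1$ and $\sup Q=Z_m$. Neither $\varepsilon$ nor $c_0$ depends on $\alpha$. Letting $\alpha\to0$ proves \eqref{eq:refined} for bounded functions,
and the general case follows by continuity.
\end{proof}

\section{Optimality and dependence on the dimension}

Let $\EE$ now denote expectation for the density $K$, and let $x=\xi\cdot\eta$. By the Funk-Hecke formula, $T_2$ acts on
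spherical harmonics of degree $\ell$ as $\lambda_\ell=\EE P_\ell(x)$. Here $P_\ell$ is the Gegenbauer polynomial with $P_\ell(1)=1$.
Lemmas~\ref{lem:gauss} and~\ref{lem:two} give $\lambda_\ell\ge0$ and $\lambda_1=(p-1)/(m-1)$.

\begin{proof}[Proof of the remaining claims in Theorem~\ref{thm:main}]
We have $P_2(x)=((n+1)x^2-1)/n$, so
$$x-P_2(x)=\frac{(1-x)((n+1)x+1)}n\le3(1-x)\ .$$
Hence $\lambda_1-\lambda_2\le\min\{\lambda_1,3(1-\lambda_1)\}\le4\lambda_1(1-\lambda_1)$.
Let $Y$ be a real harmonic of degree two with $\|Y\|_2=1$, and take every $f_i$ equal to $f=(1+sY)/\|1+sY\|_p$. As $s\downarrow0$,
$$\log\frac{Z_m}{I_m(f)}=\binom m2(\lambda_1-\lambda_2)s^2+O(s^3)\ ,\qquad D=\frac p2\,s+o(s)\ .$$
The second expansion holds because the tangent space of $\{J_z^{1/2}\}$ at $1$ consists of linear functions, which are orthogonal to $Y$.
So no power of $D$ below two is possible, and
$$\kappa\le\frac{8m}{m-1}\,\frac{(p-1)(m-p)}{p^2}\le16\,\frac{(p-1)(m-p)}{p^2}\ .\qedhere$$
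\end{proof}

The pointwise comparisons of Section~3 deteriorate as $n$ grows. When $m$ and $p$ are fixed they can be replaced by an expansion
in which small and large values are separated, as in \cite{DEFFL}.

\begin{thm}[Dimension-Free Stability]\label{thm:dim}
For each $m\ge2$ and $1<p<m$, $\ \inf_{n\ge1}\kappa(n,m,p)>0$.
\end{thm}

\begin{proof}
In this proof constants depend only on $m$ and $p$. By Theorem~\ref{thm:main} it suffices to treat large $n$.

\emph{A spectral gap.} The Laplace representation $P_\ell(x)=\int_{S^{n-1}}(x+i\sqrt{1-x^2}\,\zeta_1)^\ell\,d\zeta$ gives
$|P_\ell(x)|\le x^2+1/n$ for $\ell\ge2$. Suppose that $\xi,\eta$ lie in a hemisphere with reflection $\sigma$. Lemma~\ref{lem:cluster}, with $m-2$ variables,
$g=k(\xi,\cdot)$ and $w=k(\eta,\cdot)$, shows that $K(\xi,\eta)\ge K(\xi,\sigma\eta)$. So $K$ is a non-decreasing function of $x$.
In particular $K\le2$ for $x\le0$, and $\EE x_-\le2/\sqrt n$.

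By \eqref{eq:two} and $Z_{m-2}\le Z_m$, the probability that $|\xi-\eta|<r_0$ is at most $(Cr_0^{1-m\beta})^n$. Fix $r_0$ so that this
tends to zero as $n\to\infty$. Then $\EE x^2\le(1-r_0^2/2)\lambda_1+o(1)$. So there is $0<a<1/4$ such that, for large $n$,
$$\lambda_*:=\sup_{\ell\ge2}\lambda_\ell\le(1-4a)\lambda_1\ .$$

\emph{The local estimate.} Let $f=1+u$ be bounded with $\int f=B(f)=1$, so that $\int u=0$ and $\int u\,\xi=0$. Put
$$\mathcal E=\|f\|_p^p-1=\int\big[(1+u)^p-1-pu\big]\ .$$
Split $u=u_1+u_2$ according to whether $|u|\le u_0$ or $|u|>u_0$. For a small constant $u_0\le1$,
$$(1-a)\binom p2\|u_1\|_2^2\le\mathcal E\ ,\qquad\int|u_2|^s\le C\mathcal E\quad(1\le s\le p)\ .$$
Since $l/s_l>1$ in Lemma~\ref{lem:gauss}, we have $\|u_2\|_{s_l}^l=o(\mathcal E)$ for $l\ge2$. For $l\ge3$ we also have
$\|u_1\|_{s_l}^l\le\|u_1\|_2^{\min(l,2l/s_l)}=o(\mathcal E)$. These estimates hold as $\mathcal E\to0$, uniformly in $n$.
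Hence $T_l(u)=o(\mathcal E)$ for $l\ge3$, and $T_2(u_2)=o(\mathcal E)$.

Project $u=u_1+u_2$ on the harmonics of degree at least two. Since $T_2\ge0$, this gives
$T_2(u)^{1/2}\le\lambda_*^{1/2}\|u_1\|_2+T_2(u_2)^{1/2}$. Therefore, for $\mathcal E$ below a constant $\mathcal E_0$,
$$\frac{I_m(f)}{Z_m}=1+\sum_{l\ge2}\binom ml T_l(u)\le1+\frac mp\,\frac{\lambda_*}{(1-a)\lambda_1}\,\mathcal E+o(\mathcal E)
\le1+\frac{m-\theta}p\,\mathcal E\le\|f\|_p^{m-\theta}\ ,$$
where $\theta=\min(am,m-p)$.

\emph{The global estimate.} Take $b=(1+\mathcal E_0)^{-1/p}$. By Lemma~\ref{lem:max} the local estimate applies to a suitably normalized maximizer of $Q$. Since $N(f)\ge\|f\|_p$, we get
$\sup Q\le Z_m$. Letting $\alpha\to0$ gives \eqref{eq:refined} with these values of $\theta$ and $b$. As in Section~1, it follows that
$\kappa\ge\theta\min\{1/(pp'),(1-b)/2\}$.
\end{proof}

\begin{Rem}
Theorem~\ref{thm:main} is uniform in $(m,p)$ and Theorem~\ref{thm:dim} is uniform in $n$.
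Whether $c_n$ in \eqref{eq:order} can be taken to be an absolute constant is not settled here.
In particular these theorems do not contain the bilinear estimates of \cite{CLT2}, where $p\to2$ as $n\to\infty$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BT} A. Baernstein II and B.A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space},
Duke Math. J. {\bf 43} (1976).

\bibitem{B95} W. Beckner, \emph{Geometric inequalities in Fourier analysis}, Essays on Fourier Analysis in Honor of Elias M. Stein,
Princeton University Press, 1995.

\bibitem{B13} W. Beckner, \emph{Multilinear embedding and Hardy's inequality}, arXiv:1311.6747.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. {\bf 100} (1991).

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions},
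Comm. Partial Differential Equations {\bf 16} (1991).

\bibitem{BS} A. Burchard and M. Schmuckenschl\"ager, \emph{Comparison theorems for exit times}, Geom. Funct. Anal. {\bf 11} (2001).

\bibitem{Carlen} E.A. Carlen, \emph{Duality and stability for functional inequalities}, Ann. Fac. Sci. Toulouse Math. {\bf 26} (2017).

\bibitem{CLT1} L. Chen, G. Lu and H. Tang, \emph{Stability of Hardy-Littlewood-Sobolev inequalities with explicit lower bounds}, arXiv:2301.04097.

\bibitem{CLT2} L. Chen, G. Lu and H. Tang, \emph{Optimal stability of Hardy-Littlewood-Sobolev and Sobolev inequalities of arbitrary orders
with dimension-dependent constants}, arXiv:2405.17727.

\bibitem{Christ} M. Christ, \emph{On the restriction of the Fourier transform to curves: endpoint results and the degenerate case},
Trans. Amer. Math. Soc. {\bf 287} (1985).

\bibitem{CL} M. Cicalese and G.P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality},
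Arch. Ration. Mech. Anal. {\bf 206} (2012).

\bibitem{DEFFL} J. Dolbeault, M.J. Esteban, A. Figalli, R.L. Frank and M. Loss, \emph{Sharp stability for Sobolev and log-Sobolev inequalities,
with optimal dimensional dependence}, Camb. J. Math. {\bf 13} (2025).

\bibitem{FK} C.M. Fortuin and P.W. Kasteleyn, \emph{On the random-cluster model I}, Physica {\bf 57} (1972).

\bibitem{FL} R.L. Frank and E.H. Lieb, \emph{Inversion positivity and the sharp Hardy-Littlewood-Sobolev inequality},
Calc. Var. Partial Differential Equations {\bf 39} (2010).

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire EDP, \'Ecole Polytechnique, 1996--1997.

\bibitem{GM} L. Grafakos and C. Morpurgo, \emph{A Selberg integral formula and applications}, Pacific J. Math. {\bf 191} (1999).

\bibitem{Gri} R.B. Griffiths, \emph{Correlations in Ising ferromagnets I}, J. Math. Phys. {\bf 8} (1967).

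\bibitem{Kahane} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec {\bf 9} (1985).

\bibitem{LZ} Y.Y. Li and M. Zhu, \emph{Uniqueness theorems through the method of moving spheres}, Duke Math. J. {\bf 80} (1995).

\bibitem{Lieb} E.H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. {\bf 118} (1983).

\bibitem{Mor} C. Morpurgo, \emph{Sharp inequalities for functional integrals and traces of conformally invariant operators},
Duke Math. J. {\bf 114} (2002).

\bibitem{SWY} Z. Shi, D. Wu and D. Yan, \emph{On the multilinear fractional integral operators with correlation kernels}, arXiv:1602.06126.

\bibitem{ZYW} Y. Zhou, H. Yang and H. Wang, \emph{A characterization of $k$-linear Stein-Weiss inequalities}, arXiv:2612.10849.

\end{thebibliography}
\end{document}
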